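\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,proof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand\seq{\longrightarrow}
\newcommand\wle{\sqsubseteq}
\newcommand\Rfoc{{*R}^{\mathrm{foc}}}
\newcommand\idatm{id^{\mathrm{atm}}}
\newcommand\irr{\mathrm{irr}}

\begin{document}
\title{A weight model for the Tamari sequent calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zeilberger's coherence theorem: in the sequent
calculus for the Tamari order, every derivable sequent (and every valid
Tamari entailment) has exactly one focused derivation.
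We attach an integer weight to each atom of a sequent, and compare the
weights on its two sides.
All rules of the calculus preserve this comparison, and whenever it
holds, focused proof search succeeds in exactly one way.
The argument is self-contained, and needs neither a cut-elimination
procedure nor any admissibility lemma.
\end{abstract}

\section{Introduction}

\subsection{The Tamari order, and weights}

Here is a small puzzle.
You start from $(p*q)*(r*s)$, and your only move is to replace a
subexpression $(A*B)*C$ by $A*(B*C)$.
\emph{Can you reach $p*(q*(r*s))$? Can you reach $p*((q*r)*s)$?}
One move settles the first question.
For the second, label each letter with a \emph{weight}, the number of
letters in the largest subexpression that begins with it:
\[
\begin{array}{ccc}
(p*q)*(r*s) &\mapsto& p^4\,q^1\,r^2\,s^1\\
p*(q*(r*s)) &\mapsto& p^4\,q^3\,r^2\,s^1\\
p*((q*r)*s) &\mapsto& p^4\,q^3\,r^1\,s^1
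\end{array}
\]
A move never lowers a weight, and the weight of $r$ would have to drop
from $2$ to $1$. So the answer is no.

Reachability in this game is the \emph{Tamari order} \cite{Tamari}.
Formally, $\le$ is the least preorder on bracketed words for which $*$
is monotone in both arguments and
\[ (A*B)*C \le A*(B*C). \]
The weights are classical too: up to conventions they are the bracketing
vectors of Huang and Tamari \cite{HT}, or the weight sequences of Pallo
\cite{Pallo}.

\subsection{Coherence without cut-elimination}
\label{sec:rules}

Zeilberger \cite{Z17} captured the Tamari order by the following four
rules. They are rules of Lambek \cite{Lambek}, with $*L$ confined to the
first formula of the context.
\[
\infer[*L]{A*B,\Delta \seq C}{A,B,\Delta \seq C}
\qquad
\infer[*R]{\Gamma,\Delta \seq A*B}{\Gamma \seq A & \Delta \seq B}
\]
\[
\infer[id]{A \seq A}{}
\qquad
\infer[cut]{\Gamma,\Theta,\Delta \seq B}
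  {\Theta \seq A & \Gamma,A,\Delta \seq B}
\]
A derivation is \emph{focused} if its only rules are $*L$ and
\[
\infer[\Rfoc]{\Gamma^\irr,\Delta \seq A*B}
  {\Gamma^\irr \seq A & \Delta \seq B}
\qquad
\infer[\idatm]{p \seq p}{}
\]
where $p$ is an atom and $\Gamma^\irr$ is a context whose first formula
is an atom.
The main result of \cite{Z17} is the \emph{coherence theorem}:

\begin{claim}\label{claim:coh}
Every derivable sequent has exactly one focused derivation, and so does
$A \seq B$ whenever $A \le B$.
\end{claim}

\noindent
It has been applied to Chapoton's count of Tamari intervals
\cite{Chapoton}, to a bijection with planar lambda terms, and to the
lattice property of the Tamari order \cite{Z17,Z19}.

The proofs in \cite{Z17,Z19} work by transforming derivations.
They show that $id$, $cut$ and $*R$ are each admissible for focused
derivations, using a deduction lemma for $id$ and a lexicographic
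induction with nested case analyses for $cut$.
Uniqueness is then proved by a further induction.
Uustalu, Veltri and Zeilberger \cite{UVZ} also proceed through
admissibility in their extension to skew monoidal categories.

We will see that the weights make all of this unnecessary.
Weigh each formula of a sequent separately, and call the sequent
\emph{feasible} if its two sides list the same atoms in the same order,
each weighing at least as much on the right as on the left.
Claim~\ref{claim:coh} then splits into two easy halves.

\begin{claim}\label{claim:sound}
Derivable sequents and valid Tamari entailments are feasible.
\end{claim}

\begin{claim}\label{claim:search}
A feasible sequent has exactly one focused derivation.
\end{claim}

\noindent
The first is checked rule by rule, and $cut$ amounts to transitivity of
the order on integers.
The second is one induction on the size of the sequent, which gives
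existence and uniqueness together.

\subsection{Outline}

Section~\ref{sec:model} contains the whole proof of the coherence
theorem, followed by notes on its sources.
Section~\ref{sec:tamari}, on which that proof does not depend, closes
the circle by showing that feasibility characterizes the Tamari order.

\section{A weight model for the sequent calculus}
\label{sec:model}

\subsection{Definitions and terminology}

A \textbf{formula} is an atom $p$ or a product $A*B$, and a
\textbf{context} is a finite list of formulas.
A context is \textbf{irreducible} if its first formula is an
atom.\footnote{In \cite{Z17} the empty context also counts as
irreducible. The focused derivations are the same, since by
Lemma~\ref{lem:sound} no derivable sequent has an empty context.}
A \textbf{derivation} is a finite tree of instances of the rules in
Section~\ref{sec:rules}, with no open premises.
The \textbf{length} $\ell(A)$ or $\ell(\Gamma)$ is the number of
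occurrences of atoms.

A \textbf{weighted word} is a sequence $p_1^{k_1}\cdots p_n^{k_n}$ of
atoms labelled by positive integers.
We write $u \wle v$ if $u$ and $v$ have the same sequence of atoms and
each weight of $u$ is at most the corresponding weight of $v$.
This is a partial order, compatible with concatenation.

\begin{definition}
The weighted word $w[A]$ of a formula is defined by recursion:
$w[p]=p^1$, and $w[A*B]$ is the concatenation $w[A]\,w[B]$ with its
first weight reset to $\ell(A*B)$.
For contexts, $w[A_1,\dots,A_n]=w[A_1]\cdots w[A_n]$.
A sequent $\Gamma \seq C$ is \textbf{feasible} if $w[\Gamma] \wle w[C]$.
\end{definition}

\noindent
In particular, a feasible sequent has $\ell(\Gamma)=\ell(C)\ge 1$.

\begin{proposition}\label{prop:w}
For all formulas $A$ and $B$:
\begin{enumerate}
\item[(a)] the first weight of $w[A]$ is $\ell(A)$;
\item[(b)] $w[A]\,w[B] \wle w[A*B]$, and these words differ only in
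their first weight;
\item[(c)] the $i$th weight of $w[A]$ is at most $\ell(A)-i+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is the definition, and (b) follows from it.
Part (c) says that no weight exceeds the number of letters from its own
position to the end of the word.
This holds for $p^1$, and it is preserved both by concatenation and by
resetting the first weight to the length of the word.
\end{proof}

\subsection{Soundness}

We first prove Claim~\ref{claim:sound}.

\begin{lemma}\label{lem:sound}
Every derivable sequent is feasible.
\end{lemma}
\begin{proof}
Each rule takes feasible premises to a feasible conclusion.
\begin{itemize}
\item (Case $id$): $w[A] \wle w[A]$.
\item (Case $cut$):
$w[\Gamma,\Theta,\Delta] \wle w[\Gamma,A,\Delta] \wle w[B]$.
\item (Case $*R$):
$w[\Gamma,\Delta] \wle w[A]\,w[B] \wle w[A*B]$, by (b).
\item (Case $*L$): Suppose $w[A,B,\Delta] \wle w[C]$.
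Passing to $w[A*B,\Delta]$ changes only the first weight, which becomes
$\ell(A*B)$. This is at most $\ell(A,B,\Delta)=\ell(C)$, the first
weight of $w[C]$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:tamari}
If $A \le B$ then $A \seq B$ is feasible.
\end{lemma}
\begin{proof}
The relation $w[A] \wle w[B]$ is a preorder on formulas.
The product is monotone for it, because concatenation is monotone and
the two first weights are reset to the same number.
Finally, $w[A*(B*C)]$ is obtained from $w[(A*B)*C]$ by raising the
weight of the first atom of $B$ from $\ell(B)$ to $\ell(B*C)$.
So this preorder contains $\le$.
\end{proof}

\subsection{The coherence theorem}

\begin{theorem}[Coherence \cite{Z17}]\label{thm:coh}
If $\Gamma \seq C$ is derivable, then it has exactly one focused
derivation. The same is true of $A \seq B$ whenever $A \le B$.
\end{theorem}

\noindent
All that remains to be proved is Claim~\ref{claim:search}.

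\begin{lemma}\label{lem:search}
A feasible sequent $\Gamma \seq C$ has exactly one focused derivation.
\end{lemma}
\begin{proof}
We use induction on the number of occurrences of $*$ in the sequent,
which is smaller in each premise of a focused rule than in its
conclusion. As $\Gamma$ is non-empty, there are three cases.
\begin{itemize}
\item (Case $\Gamma = A*B,\Delta$):
Only $*L$ applies. Its premise is feasible, since
$w[A,B,\Delta] \wle w[\Gamma] \wle w[C]$ by (b), and so has exactly one
focused derivation.

\item (Case $\Gamma$ irreducible, $C=p$):
Feasibility forces $\Gamma=p$, and $\idatm$ is the one focused
derivation.

\item (Case $\Gamma$ irreducible, $C=A*B$):
Only $\Rfoc$ can apply.
The first weight of $w[\Gamma]$ is $1$, so by (b) the inequality
$w[\Gamma] \wle w[A*B]$ improves to
\begin{equation}\label{eq:split}
w[\Gamma] \wle w[A]\,w[B].
\end{equation}
Let $k=\ell(A)$, let $D$ be the formula of $\Gamma$ containing the $k$th
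atom of $\Gamma$, and let $i \le k$ be the position at which $D$ begins.
Comparing the $i$th weights in (\ref{eq:split}), by (a) on the left and
(c) on the right, gives
\[ \ell(D) \le k-i+1. \]
So $D$ ends exactly at position $k$, and we can write
$\Gamma=\Gamma_1,\Gamma_2$ with $\ell(\Gamma_1)=k$.
Then $\Gamma_1$ is irreducible, and (\ref{eq:split}) says that
$\Gamma_1 \seq A$ and $\Gamma_2 \seq B$ are feasible.
By induction each has exactly one focused derivation, and $\Rfoc$
combines them.
No other splitting of $\Gamma$ can be used: by Lemma~\ref{lem:sound} the
context of the left premise must have length $k$, and only one prefix of
$\Gamma$ has that length. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
The sequent is feasible by Lemma~\ref{lem:sound} or
Lemma~\ref{lem:tamari}. Apply Lemma~\ref{lem:search}.
\end{proof}

\begin{example}
Focused search on the second question of our puzzle applies $*L$ twice,
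splits off $p \seq p$, and arrives at
\[ q,\; r*s \seq (q*r)*s. \]
The context would now have to be divided between $r$ and $s$, in the
middle of a formula.
The words $q^1r^2s^1$ and $q^3r^1s^1$ record this obstruction as $2>1$,
the very inequality that was visible at the outset.
\end{example}

\subsection{Notes}

The side condition on $*L$ has a plain meaning in the model.
Bracketing two adjacent formulas raises one weight on the left, and this
is always harmless at the first position, where the weight on the right
is as large as possible.
Elsewhere it need not be: $p,q,r \seq (p*q)*r$ is feasible, while
$p,q*r \seq (p*q)*r$ is not.

Several ingredients have a history.
Componentwise comparison of bracketings goes back to Huang and Tamari
\cite{HT}, and the name ``weight'' is taken from Pallo \cite{Pallo},
whose sequences are mirror images of ours.
Lack and Street \cite{LS} build on bracketing functions in their
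description of the free skew monoidal category.
The closest precedent for the last case of Lemma~\ref{lem:search} is in
Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite[\S2]{BFP}.
They characterize the Tamari order by distance functions of Dyck paths,
through the construction of chains of rotations, and then split these
functions to decompose intervals recursively.
The three cases of Lemma~\ref{lem:search}, and the remark that the atoms
determine the splitting, appear in the uniqueness proof of \cite{Z17}.
The overall plan, soundness of a full calculus followed by completeness
of its cut-free part, is the usual one for semantic cut-elimination
(see, e.g., \cite{Okada}).

What we add is the observation that weights, extended to contexts by
concatenation, form a model of all four rules in which focused search
can be carried out directly.
No characterization of the Tamari order has to be assumed or proved
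beforehand.
Admissibility of $id$, $cut$ and $*R$ for focused derivations follows
afterwards from Theorem~\ref{thm:coh}.
We do not treat the calculus with a unit of \cite{UVZ}, where a sequent
can have several focused derivations.

\section{Recovering the Tamari order}
\label{sec:tamari}

To count intervals by counting focused derivations, one also needs to
know that only valid entailments are derivable.
Following \cite{Z17}, read a non-empty context as a product bracketed to
the left: $\phi[A]=A$ and $\phi[\Gamma,A]=\phi[\Gamma]*A$.

\begin{theorem}\label{thm:equiv}
For non-empty $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\phi[\Gamma] \le C$;
\item $\Gamma \seq C$ is feasible;
\item $\Gamma \seq C$ has exactly one focused derivation;
\item $\Gamma \seq C$ is derivable.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions 2, 3 and 4 are equivalent by Lemmas~\ref{lem:sound}
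and~\ref{lem:search}.
If 1 holds, then $w[\Gamma] \wle w[\phi[\Gamma]] \wle w[C]$ by repeated
use of Proposition~\ref{prop:w}(b) and by Lemma~\ref{lem:tamari}, which
gives 2.

To get from 3 to 1 we use induction on the focused derivation.
This is the soundness argument of \cite{Z17}, with no case for $cut$.
The rule $\idatm$ is sound by reflexivity, and $*L$ because
$\phi[A*B,\Delta]=\phi[A,B,\Delta]$.
For $\Rfoc$ it suffices, by monotonicity, to show
$\phi[\Gamma,\Delta] \le \phi[\Gamma]*\phi[\Delta]$ for non-empty
$\Gamma$ and $\Delta$.
This is an equality when $\Delta$ is a single formula, and extends by
induction on $\Delta$:
\begin{align*}
\phi[\Gamma,\Delta,D]
 &\le (\phi[\Gamma]*\phi[\Delta])*D\\
 &\le \phi[\Gamma]*(\phi[\Delta]*D)
  = \phi[\Gamma]*\phi[\Delta,D]. \qedhere
\end{align*}
\end{proof}

\noindent
When $\Gamma$ is a single formula, we obtain the correspondence between
intervals and derivations, and with it the classical criterion of
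\cite{HT,Pallo}.

\begin{corollary}
Focused derivations of sequents of the form $A \seq B$ are in bijection
with pairs of formulas $A \le B$.
Moreover, $A \le B$ if and only if $w[A] \wle w[B]$.
\end{corollary}

\begin{thebibliography}{11}

\bibitem{BFP}
M.~Bousquet-M\'elou, \'E.~Fusy, and L.-F.~Pr\'eville-Ratelle,
``The number of intervals in the $m$-Tamari lattices,''
\emph{Electron. J. Combin.}, vol.~18, no.~2, 2012. arXiv:1106.1498.

\bibitem{Chapoton}
F.~Chapoton, ``Sur le nombre d'intervalles dans les treillis de
Tamari,'' \emph{S\'em. Lothar. Combin.}, vol.~55, Art.~B55f, 2006.

\bibitem{HT}
S.~Huang and D.~Tamari, ``Problems of associativity: A simple proof for
the lattice property of systems ordered by a semi-associative law,''
\emph{J. Combin. Theory Ser.~A}, vol.~13, pp.~7--13, 1972.

\bibitem{LS}
S.~Lack and R.~Street, ``Triangulations, orientals, and skew monoidal
categories,'' \emph{Adv. Math.}, vol.~258, pp.~351--396, 2014.
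arXiv:1302.4488.

\bibitem{Lambek}
J.~Lambek, ``The mathematics of sentence structure,''
\emph{Amer. Math. Monthly}, vol.~65, no.~3, pp.~154--170, 1958.

\bibitem{Okada}
M.~Okada, ``A uniform semantic proof for cut-elimination and
completeness of various first and higher order logics,''
\emph{Theoret. Comput. Sci.}, vol.~281, pp.~471--498, 2002.

\bibitem{Pallo}
J.~M.~Pallo, ``Enumerating, ranking and unranking binary trees,''
\emph{Comput. J.}, vol.~29, no.~2, pp.~171--175, 1986.

\bibitem{Tamari}
D.~Tamari, ``Mono\"ides pr\'eordonn\'es et cha\^ines de Malcev,''
Th\`ese, Universit\'e de Paris, 1951.

\bibitem{UVZ}
T.~Uustalu, N.~Veltri, and N.~Zeilberger, ``The sequent calculus of skew
monoidal categories,'' 2020. arXiv:2003.05213.

\bibitem{Z17}
N.~Zeilberger, ``A sequent calculus for the Tamari order,'' 2017.
arXiv:1701.02917.

\bibitem{Z19}
N.~Zeilberger, ``A sequent calculus for a semi-associative law,''
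\emph{Log. Methods Comput. Sci.}, vol.~15, no.~1, pp.~9:1--9:23, 2019.
arXiv:1803.10080.

\end{thebibliography}
\end{document}
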